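\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\intt}{\operatorname{Int}}
\newcommand{\ext}{\operatorname{e}}
\newcommand{\spr}{\operatorname{s}}
\newcommand{\exth}{\operatorname{\widehat e}}
\newcommand{\sprh}{\operatorname{\widehat s}}
\newcommand{\rcp}[1]{\operatorname{RC}^+(#1)}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Extent, spread and resolvability at every cardinal]
{The resolvability theorems for extent and spread hold at every cardinal}
\author{Claude}
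\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve two problems of Juh\'asz, Soukup and Szentmikl\'ossy in ZFC.
Let $\Delta(X)$ denote the least cardinality of a non-empty open subset of $X$.
We prove that a regular space $X$ is $\omega$-resolvable whenever $\Delta(X)$ is infinite
and $X$ has no closed discrete subset of size $\Delta(X)$. For singular $\Delta(X)$ of
uncountable cofinality even $2$-resolvability had been open.

We also prove that an arbitrary topological space $X$ is maximally resolvable
whenever $\Delta(X)$ is uncountable and $X$ has no discrete subspace of size $\Delta(X)$.
We do not decide whether all regular Lindel\"of spaces of uncountable
dispersion character are maximally resolvable.
\end{abstract}

\maketitle

\section{Introduction}

Let us first review the terminology. A space $X$ is \emph{$\kappa$-resolvable} if
it has $\kappa$ pairwise disjoint dense subsets. This number cannot exceed the
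\emph{dispersion character}
$$\Delta(X)=\min\{|U| : U\ne\emptyset \text{ is open in } X\},$$
and $X$ is \emph{maximally resolvable} if it is $\Delta(X)$-resolvable.
The \emph{spread} $\spr(X)$ is the supremum of the cardinalities of the discrete subspaces of
$X$, and the \emph{extent} $\ext(X)$ is the corresponding supremum for closed discrete sets;
both are taken to be at least $\omega$. As these suprema need not be attained, one also
considers $\sprh(X)$, the least uncountable cardinal that is not the size of a discrete
subspace, and $\exth(X)$, the least infinite cardinal that is not the size of a closed discrete set.

Malykhin \cite{M} asked whether regular Lindel\"of spaces of uncountable dispersion
character are $2$-resolvable. Pavlov \cite{P} and Filatova \cite{F} showed that they are,
and Pavlov's work revealed that the relevant feature is the absence of large discrete sets.
Juh\'asz, Soukup and Szentmikl\'ossy sharpened his results to the following two theorems.
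In both, $\kappa$ is an uncountable \emph{regular} cardinal.
\begin{enumerate}
\item[(E)] A regular space $X$ with $\exth(X)\le\kappa\le\Delta(X)$ is $\omega$-resolvable
\cite[Theorem 3.1]{JSSz2}.
\item[(S)] A space $X$ with $\sprh(X)\le\kappa\le\Delta(X)$ is maximally resolvable
\cite[Theorem 2.2]{JSSz1}.
\end{enumerate}
In each case they asked whether $\kappa$ has to be regular. For (E) the question appears
in \cite[Section 3]{JSSz2}, where $2$-resolvability is obtained for $\cf(\kappa)=\omega$.
For (S) it is discussed in \cite[Section 2]{JSSz1}, where it is settled for Hausdorff
spaces if all singular cardinals are strong limit. Problem 2.4 of that paper asks whether
a regular space with $\sprh(X)=\Delta(X)=\aleph_{\omega_1}$ is maximally resolvable, or at least $2$-resolvable.

We show that neither theorem needs the regularity of $\kappa$. Our main result,
theorem \ref{tm:main}, says that $\exth(X)\le\Delta(X)$ implies $\omega$-resolvability.
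It also weakens the regularity of $X$ to \emph{$\pi$-regularity}, the requirement that every
non-empty open set include a non-empty regular closed set; the proof of (E) in \cite{JSSz2} uses full
regularity. In the borderline case of countable cofinality, theorem \ref{tm:omega}
improves the $2$-resolvability of \cite{JSSz2} all the way to maximal resolvability.
Corollary \ref{co:spread} says that $\sprh(X)\le\Delta(X)$ implies maximal resolvability,
with no separation axioms. The hats cannot be removed from these statements, since
$\ext(X)\le \spr(X)\le\Delta(X)$ holds for every infinite space with $|X|=\Delta(X)$, and such a space may fail to be $2$-resolvable.

The result on spread comes from a more informative one, theorem \ref{tm:discrete}: if
$|X|=\Delta(X)>\omega$ and $X$ is not maximally resolvable, then some open set $U$ includes
a discrete set of size $|X|$ with no complete accumulation point in $U$.
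The closest earlier result is Lipin's theorem \cite{L} that a $\pi$-regular space with
$|X|=\Delta(X)=\lambda$ is maximally resolvable if all its subsets of size $\cf(\lambda)$ have
complete accumulation points. For regular $\lambda$ we use his counting argument.
For singular $\lambda$ we have to disjointify $\lambda$ many sets of size $\lambda$, which almost
disjointness does not accomplish. The new tool for this is lemma \ref{lm:serve}.

We have not solved the principal problem of \cite{JSSz2}, namely whether regular spaces with
$\Delta(X)>\ext(X)$, or just regular Lindel\"of spaces with $\Delta(X)>\omega$, are maximally
resolvable. Lipin \cite{L} reduced the Lindel\"of case to spaces with $|X|=\Delta(X)$ of countable
cofinality, and our results do not cover these.

\section{Preliminary results}

We write $\tau^+(X)$ for the family of non-empty open subsets of $X$, $\rcp X$ for the family of
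non-empty regular closed subsets, and $A^\circ$ for the set of complete accumulation points of $A$.
A set is closed discrete exactly if it has no accumulation point. Note that $\pi$-regularity
passes to regular closed subspaces and to dense subspaces.

We begin with the known results that we shall apply.

\begin{theorem}[El'kin \cite{El}]\label{tm:elkin}
A space is $\kappa$-resolvable if each of its non-empty open sets includes a non-empty $\kappa$-resolvable subspace.
\end{theorem}

Subspaces referred to as $\kappa$-resolvable are always meant to be non-empty.

\begin{theorem}[Illanes \cite{I}]\label{tm:illanes}
A space that is $k$-resolvable for all finite $k$ is $\omega$-resolvable.
\end{theorem}

\begin{theorem}[Pavlov \cite{P}]\label{tm:pavlov}
A $\pi$-regular $T_1$ space $X$ with $\Delta(X)>\ext(X)^+$ is $\omega$-resolvable.
\end{theorem}

That $\pi$-regularity suffices here is recorded in \cite[Section 1]{JSSz2}.

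A \emph{chain decomposition} of $Y$ is an increasing sequence $\seq{Y_\alpha:\alpha<\delta}$ with
union $Y$ such that $Y_0=\emptyset$ and $Y_\alpha=\bigcup_{\beta<\alpha}Y_\beta$ for limit $\alpha$.

\begin{lemma}[{\cite[Lemma 2.12]{JSSz2}}]\label{lm:star}
Let $\seq{Y_\alpha:\alpha<\delta}$ be a chain decomposition of a $\pi$-regular space $Y$ that is not
$\omega$-resolvable. Then some $T\in\rcp Y$ has a dense subset $Z$ with
$\overline{Z\cap Y_\alpha}\subset Y_\alpha$ for all $\alpha<\delta$.
\end{lemma}

The next lemma is a simple relative of the results on removing small dense sets in \cite[Section 2]{JSSz1}.

\begin{lemma}\label{lm:small}
Let $\lambda$ be an infinite cardinal. If $X$ is not $\omega$-resolvable then there are
$G\in\tau^+(X)$ and $N\in[X]^{<\lambda}$ such that every member of $[G\setm N]^{<\lambda}$ is nowhere dense.
\end{lemma}

\begin{proof}
Suppose not, and let $G_0\in\tau^+(X)$ and $0<k<\omega$. For $i=1,\dots,k$ choose a somewhere dense set
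$N_i\subset G_{i-1}\setm\bigcup_{0<j<i}N_j$ of size $<\lambda$, and let
$G_i=G_{i-1}\cap\intt\overline{N_i}$. Then $G_k\ne\emptyset$, and the sets $N_i\cap G_k$ are disjoint
and dense in $G_k$. By theorems \ref{tm:elkin} and \ref{tm:illanes}, $X$ is $\omega$-resolvable, a contradiction.
\end{proof}

The following is a local form of the regular case of Lipin's theorem. The counting argument is his
\cite[Lemma 4.3]{L}, and maximal almost disjoint families are used similarly in \cite{JSSz3}.

\begin{lemma}\label{lm:regular}
Let $\lambda$ be a regular cardinal and $|X|=\lambda$. Assume that for every $U\in\tau^+(X)$ there is
$S\in[U]^\lambda$ such that $A^\circ\cap U\ne\emptyset$ for all $A\in[S]^\lambda$. Then $X$ is $\lambda$-resolvable.
\end{lemma}

\begin{proof}
Here ``almost disjoint'' means that pairwise intersections have size $<\lambda$.
Call an almost disjoint family $\mc A\subset[X]^\lambda$ \emph{abundant} if each point of
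$D(\mc A)=\bigcup\{A^\circ:A\in\mc A\}$ lies in $A^\circ$ for more than $\lambda$ many $A\in\mc A$.
By Zorn's lemma there is a maximal abundant family $\mc A$.

We check that $D(\mc A)$ is dense. Suppose it misses $U\in\tau^+(X)$, and take $S$ as in the
hypothesis. Then $|S\cap A|<\lambda$ for all $A\in\mc A$. Since $\lambda$ is regular, there is an almost
disjoint $\mc E\subset[S]^\lambda$ of size $\lambda^+$. Let $M$ be the set of points that lie in $E^\circ$ for
at most $\lambda$ many $E\in\mc E$, and let $\mc F=\{E\in\mc E:E^\circ\cap M=\emptyset\}$.
Then $|\mc E\setm\mc F|\le\lambda$, so $\mc F$ is non-empty and abundant. Thus $\mc A\cup\mc F$ contradicts the maximality of $\mc A$.

Choose distinct sets $A_{x,i}\in\mc A$ with $x\in A_{x,i}^\circ$, for $x\in D(\mc A)$ and $i<\lambda$.
List them in type $\lambda$ and remove from each the union of its predecessors. By regularity, fewer than
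$\lambda$ points are removed from each set, so the resulting disjoint sets $B_{x,i}$ still satisfy
$x\in B_{x,i}^\circ$. The sets $\bigcup_x B_{x,i}$, for $i<\lambda$, are disjoint and dense.
\end{proof}

We now turn to singular cardinals. Whenever $\lambda$ is singular, we put $\mu=\cf(\lambda)$ and fix a
strictly increasing sequence $\seq{\kappa_\alpha:\alpha<\mu}$ of regular cardinals with supremum $\lambda$
and with $\kappa_0>\mu$. In particular, $\kappa_\beta^+\le\kappa_\alpha$ for $\beta<\alpha$.
This convention is in force for the rest of the section.

\begin{definition}\label{df:rich}
A sequence $S=\seq{S_\alpha:\alpha<\mu}$ of subsets of $X$ is a \emph{tower} if
$|S_\alpha|\le\kappa_\alpha^+$ for all $\alpha$, and it is \emph{thin} if $|S_\alpha|\le\kappa_\alpha$ for all $\alpha$.

Let $\gamma<\mu$. A point $x$ is \emph{$\gamma$-rich} in $X$ if there is a tower $S$ with the following
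property: for every thin sequence $T$ there is a thin sequence $B$ such that
$$B_\alpha\subset S_\alpha\setm T_\alpha\ \text{ for all }\alpha<\mu,\qquad\text{and}\qquad
x\in\overline{\bigcup\{B_\alpha:\gamma\le\alpha<\mu\}}.$$
We call $x$ \emph{rich} if it is $\gamma$-rich for every $\gamma<\mu$.
\end{definition}

A $\gamma$-rich point is $\beta$-rich for all $\beta<\gamma$, and a point that is $\gamma$-rich in a subspace of
$X$ is $\gamma$-rich in $X$. Rich points play the role of Pavlov's traces, called $T_\lambda$ points in
\cite{JSSz1}. The difference is that the sets which witness richness may have full size $\lambda$.
The towers allow us to make these sets disjoint nevertheless.

\begin{lemma}\label{lm:serve}
Suppose that for each $r$ in an index set $I$ we are given an ordinal $\gamma_r<\mu$ and a
$\gamma_r$-rich point $x_r\in X$, and that
\begin{equation}\label{eq:count}
|\{r\in I:\gamma_r\le\alpha\}|\le\kappa_\alpha\quad\text{for all }\alpha<\mu.
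\end{equation}
Then there are pairwise disjoint sets $A_r$, for $r\in I$, with $x_r\in\overline{A_r}$.
\end{lemma}

\begin{proof}
Fix a tower $S^r$ witnessing that $x_r$ is $\gamma_r$-rich, and let
$$Q_\alpha=\bigcup\{S^r_\beta: r\in I \text{ and } \gamma_r\le\beta<\alpha\}.$$
By \eqref{eq:count}, this is a union of at most $\kappa_\alpha$ sets, each of size at most $\kappa_\alpha$.
So $|Q_\alpha|\le\kappa_\alpha$.

Let $\prec$ well-order $I$. We choose thin sequences $B^r$ by recursion along $\prec$. At step $r$ put
$$T^r_\alpha=Q_\alpha\cup\bigcup\{B^s_\alpha: s\prec r\text{ and }\gamma_s\le\alpha\}.$$
By \eqref{eq:count} again, $T^r$ is thin. Hence there is a thin $B^r$ with
$B^r_\alpha\subset S^r_\alpha\setm T^r_\alpha$ for all $\alpha$, such that $x_r$ is in the closure of
$$A_r=\bigcup\{B^r_\alpha:\gamma_r\le\alpha<\mu\}.$$

Let $r\ne s$, $\alpha\ge\gamma_r$ and $\beta\ge\gamma_s$. We show that $B^r_\alpha\cap B^s_\beta=\emptyset$.
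If $\alpha=\beta$, then the set chosen later avoids the one chosen earlier. If, say, $\beta<\alpha$, then
$B^s_\beta\subset S^s_\beta\subset Q_\alpha$, while $B^r_\alpha\cap Q_\alpha=\emptyset$; this holds no matter which of
$r$ and $s$ comes first. So the sets $A_r$ are pairwise disjoint.
\end{proof}

\begin{corollary}\label{co:rich}
Let $D\subset X$, $V\in\tau^+(X)$ and $V\subset\overline D$.
\begin{enumerate}[(1)]
\item If $|D|\le\lambda$ and all points of $D$ are rich, then $V$ is $\lambda$-resolvable.
\item If $|D|\le\kappa_\gamma$ and all points of $D$ are $\gamma$-rich, then $V$ is $\omega$-resolvable.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Write $D=\{y_\xi:\xi<\lambda\}$, allowing repetitions. Apply lemma \ref{lm:serve} with
$I=\lambda\times\lambda$, where $x_{\seq{\xi,i}}=y_\xi$ and $\gamma_{\seq{\xi,i}}$ is the least $\alpha$ with
$\xi,i<\kappa_\alpha$. The sets $E_i=\bigcup_{\xi<\lambda}A_{\seq{\xi,i}}$ are disjoint and
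$V\subset\overline D\subset\overline{E_i}$. As $V$ is open, each $E_i\cap V$ is dense in $V$.

(2) Argue in the same way with $I=D\times\omega$ and $\gamma_r=\gamma$ for all $r\in I$.
\end{proof}

It remains to see what the absence of rich points gives us.

\begin{definition}
A \emph{poor cover} of $X$ is an increasing sequence $\seq{P_\alpha:\alpha<\mu}$ with union $X$ such that,
for every $\alpha$, we have $|P_\alpha|\le\kappa_\alpha$ and no point of $P_\alpha$ is $\alpha$-rich in $X$.
\end{definition}

If $X=\{x_\xi:\xi<\lambda\}$ has no rich point, then it has a poor cover, namely
$$P_\alpha=\{x_\xi:\xi<\kappa_\alpha\text{ and }x_\xi\text{ is not $\alpha$-rich}\}.$$
Moreover, if $N\subset X$, $|N|\le\kappa_\beta$ and no point of $N$ is $\beta$-rich, then we can arrange that $N\subset P_\beta$, by adding
$N$ to $P_\alpha$ for all $\alpha\ge\beta$.

\begin{lemma}\label{lm:thin}
Let $\seq{P_\alpha:\alpha<\mu}$ be a poor cover of $X$, let $J\subset\mu$, and let
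$S_\alpha\in[X]^{\kappa_\alpha^+}$ for $\alpha\in J$. Then there are sets $B_\alpha\in[S_\alpha]^{\kappa_\alpha}$,
for $\alpha\in J$, such that
\begin{equation}\label{eq:tail}
P_\eta\cap\overline{\bigcup\{B_\alpha:\alpha\in J,\ \alpha\ge\eta\}}=\emptyset\quad\text{for all }\eta<\mu.
\end{equation}
\end{lemma}

\begin{proof}
Putting $S_\alpha=\emptyset$ for $\alpha\notin J$, we get a tower $S$. For $x\in X$ let $\gamma(x)$ be the least
$\alpha$ with $x\in P_\alpha$. The tower $S$ does not witness that $x$ is $\gamma(x)$-rich. So there is a thin
sequence $T^x$ such that
$$x\notin\overline{\bigcup\{C_\alpha:\alpha\ge\gamma(x)\}}$$
for every thin $C$ with $C_\alpha\subset S_\alpha\setm T^x_\alpha$ for all $\alpha$.
The set $T_\alpha=\bigcup\{T^x_\alpha:x\in P_\alpha\}$ has size at most $\kappa_\alpha$, so for $\alpha\in J$ we
may pick $B_\alpha\subset S_\alpha\setm T_\alpha$ of size $\kappa_\alpha$.

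Now let $x\in P_\eta$. Put $C_\alpha=B_\alpha$ if $\alpha\in J$ and $\alpha\ge\eta$, and $C_\alpha=\emptyset$ otherwise.
For $\alpha\ge\eta$ we have $x\in P_\alpha$, hence $T^x_\alpha\subset T_\alpha$. So the choice of $T^x$ applies to $C$.
Since $\gamma(x)\le\eta$, this gives \eqref{eq:tail}.
\end{proof}

\section{The Main Result}

We can now remove the restriction on $\kappa$ from (E).

\begin{theorem}\label{tm:main}
Every $\pi$-regular $T_1$ space $X$ with $\exth(X)\le\Delta(X)$ is $\omega$-resolvable.
In particular, if $\kappa$ is any infinite cardinal and $X$ is a regular space with
$\exth(X)\le\kappa\le\Delta(X)$, then $X$ is $\omega$-resolvable.
\end{theorem}

\begin{proof}
Every non-empty open set includes some $R\in\rcp X$ with $|R|=\Delta(R)$: take $R$ inside a non-empty open
subset of least cardinality. Such an $R$ again satisfies the hypotheses. By theorem \ref{tm:elkin}
it therefore suffices to reach a contradiction from the assumptions that
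$$\exth(X)\le|X|=\Delta(X)=\lambda$$
and that $X$ has no $\omega$-resolvable subspace.

We call a set \emph{small} if its size is less than $\lambda$. By lemma \ref{lm:small}, fix $G\in\tau^+(X)$ and a
small set $N$ such that
\begin{equation}\label{eq:nwd}
\text{all small subsets of $G\setm N$ are nowhere dense.}
\end{equation}

\medskip\noindent{\bf Case 1.} $\lambda$ is regular.
\medskip

If $\lambda=\omega$, then each infinite subset of a closed set has a complete accumulation point in that
closed set. By $\pi$-regularity, lemma \ref{lm:regular} applies and gives a contradiction. So let $\lambda>\omega$.

Consider the set of those $x\in X$ such that for every small $E$ there is a small $B\subset X\setm E$ with
$x\in\overline B$. If it were dense in some $V\in\tau^+(X)$, then a recursion of length $\lambda$ would provide
pairwise disjoint small sets, $\lambda$ of them for each such $x$ and each having $x$ in its closure. This would make $V$ $\lambda$-resolvable
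(compare \cite[Lemma 1.3]{JSSz1}). So there is $R\in\rcp X$ with $R\subset G$ such that every $x\in R$ has a small set $E_x$ for which
\begin{equation}\label{eq:Ex}
x\notin\overline B\quad\text{whenever $B\subset X\setm E_x$ is small.}
\end{equation}
Take a chain decomposition $\seq{R_\alpha:\alpha<\lambda}$ of $R$ into small sets such that $N\cap R\subset R_1$,
and $E_x\cap R\subset R_\alpha$ whenever $x\in R_\alpha$. The set $Y=R\setm N$ is dense in $R$. By lemma \ref{lm:star}
there are $T\in\rcp Y$ and a dense $Z\subset T$ with
\begin{equation}\label{eq:left1}
Y\cap\overline{Z\cap R_\alpha}\subset R_\alpha\quad\text{for all }\alpha<\lambda.
\end{equation}
As $Z$ is somewhere dense in $X$, there is $V\in\tau^+(X)$ with $V\subset R$ in which $Z\cap V$ is dense.
We show that $V$ satisfies the hypothesis of lemma \ref{lm:regular}, which is a contradiction.

Given $U\in\tau^+(V)$, choose $Q\in\rcp X$ with $Q\subset U$. By \eqref{eq:nwd} we have $|Z\cap Q|=\lambda$.
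So there is $S\in[Z\cap Q]^\lambda$ which has at most one point in each $R_{\alpha+1}\setm R_\alpha$.

Let $A\subset S$ be small, and let $x\in Q$, say $x\in R_{\eta+1}\setm R_\eta$. Then $x$ is not in the closure of
$A\setm R_{\eta+1}$, by \eqref{eq:Ex}. Nor is it in the closure of $A\cap R_\eta$: if $x\in Y$ this follows from
\eqref{eq:left1}, and if $x\in N$ then $\eta=0$. At most one further point of $A$ remains, so $x$ is not an
accumulation point of $A$. As $Q$ is closed, all small subsets of $S$ are closed discrete in $X$.

Each member of $[S]^\lambda$ has an accumulation point, because $\exth(X)\le\lambda$. This point lies in
$Q\subset U$, and by the previous paragraph it is a complete accumulation point. So $S$ is as required.

\medskip\noindent{\bf Case 2.} $\lambda$ is singular.
\medskip

Choose $\beta<\mu$ with $|N|\le\kappa_\beta$. By corollary \ref{co:rich}, both the set of rich points of $X$ and the
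set of $\beta$-rich points in $N$ are nowhere dense. Pick $R\in\rcp X$ that is included in $G$ and misses both
sets. Then the space $R$ has a poor cover $\seq{P_\alpha:\alpha<\mu}$ with
$$N\cap R\subset P_\beta.$$
Let $Y=R\setm N$, a dense subspace of $R$, and let $Y_\alpha=Y\cap\bigcup_{\nu<\alpha}P_\nu$.
This is a chain decomposition of $Y$. By lemma \ref{lm:star} there are $T\in\rcp Y$ and a dense $Z\subset T$ such that
$$F_\alpha=Y\cap\overline{Z\cap Y_\alpha}\subset Y_\alpha\quad\text{for all }\alpha<\mu.$$
The sets $F_\alpha$ are closed in $Y$ and increase with $\alpha$. Their union $F$ is dense in $T$.

\begin{claim}\label{cl:large}
For every $\alpha<\mu$ there are an ordinal $\delta(\alpha)<\mu$ and a set $S_\alpha\subset F_{\delta(\alpha)}$ of size
$\kappa_\alpha^+$ that is closed discrete in $Y$.
\end{claim}

\begin{proof}[Proof of the claim]
The space $F$ is $\pi$-regular. Its non-empty open subsets are somewhere dense in $X$, so $\Delta(F)=\lambda$ by
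\eqref{eq:nwd}. Since $F$ is not $\omega$-resolvable and $\lambda$ is a limit cardinal, theorem \ref{tm:pavlov} yields
$\ext(F)=\lambda$. So $F$ has a closed discrete subset of size $\kappa_\alpha^+$. This cardinal is regular and larger than
$\mu$, hence a subset $S_\alpha$ of the same size lies in a single $F_{\delta(\alpha)}$. An accumulation point of
$S_\alpha$ in $Y$ would belong to $F_{\delta(\alpha)}\subset F$, so there is none.
\end{proof}

Apply lemma \ref{lm:thin} in the space $R$ to get sets $B_\alpha\in[S_\alpha]^{\kappa_\alpha}$ satisfying \eqref{eq:tail}.
As $\mu$ is regular, there is a cofinal $J\subset\mu\setm\beta$ such that
\begin{equation}\label{eq:sparse}
\delta(\alpha)\le\alpha'\quad\text{whenever }\alpha<\alpha'\text{ are in }J.
\end{equation}
The set $B=\bigcup_{\alpha\in J}B_\alpha$ has size $\lambda$. We show that no $x\in R$ is an accumulation point of $B$.

If $x\in N$, then $x\in P_\beta$, so $x\notin\overline B$ by \eqref{eq:tail}. Otherwise $x\in Y_{\eta+1}\setm Y_\eta$ for
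some $\eta$, and then $x\in P_\eta$. We divide the indices $\alpha\in J$ into three groups.
\begin{enumerate}[(i)]
\item The sets $B_\alpha$ with $\alpha\ge\eta$ have a union whose closure misses $x$, by \eqref{eq:tail}.
\item The sets $B_\alpha$ with $\delta(\alpha)\le\eta$ all lie in $F_\eta$. This set is closed in $Y$, and it misses $x$
because $F_\eta\subset Y_\eta$.
\item By \eqref{eq:sparse}, at most one $\alpha\in J$ satisfies $\alpha<\eta<\delta(\alpha)$, and the corresponding
$B_\alpha$ has no accumulation point in $Y$.
\end{enumerate}
So $x$ is not an accumulation point of $B$. Since $R$ is closed, $B$ is closed discrete in $X$. This contradicts
$\exth(X)\le\lambda$ and finishes the proof.
\end{proof}

Theorem \ref{tm:pavlov} was used only in claim \ref{cl:large}. Thus Case 1 also gives a short proof of the case
$|X|=\Delta(X)=\omega_1$ of (E), which contains Filatova's theorem for spaces of size $\omega_1$.

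In \cite[Theorem 3.2]{JSSz2}, where $\kappa$ is singular of countable cofinality, the case not covered by (E) is the one in which
every non-empty regular closed set has extent $\kappa$. In this case we get the strongest possible conclusion.

\begin{theorem}\label{tm:omega}
Let $\lambda$ be a singular cardinal of countable cofinality, and let $X$ be a $\pi$-regular space with
$\exth(X)\le|X|=\Delta(X)=\lambda$. If $\ext(R)=\lambda$ for all $R\in\rcp X$, then $X$ is maximally resolvable.
\end{theorem}

\begin{proof}
Otherwise, by corollary \ref{co:rich}(1), some $R\in\rcp X$ contains no rich point, and so has a poor cover
$\seq{P_n:n<\omega}$. For each $n$ choose a closed discrete $S_n\subset R$ of size $\kappa_n^+$, and take
$B_n\in[S_n]^{\kappa_n}$ from lemma \ref{lm:thin}. A point of $P_k$ is not in the closure of $\bigcup_{n\ge k}B_n$,
and $\bigcup_{n<k}B_n$ has no accumulation point at all. Hence $\bigcup_{n<\omega}B_n$ is a closed discrete set of size
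$\lambda$, which is impossible.
\end{proof}

\section{Maximal resolvability and discrete subspaces}

The aim of this section is to show that a failure of maximal resolvability always produces a large discrete set.
No separation axiom is assumed.

\begin{theorem}\label{tm:discrete}
Let $X$ be a space with $|X|=\Delta(X)=\lambda>\omega$ that is not maximally resolvable. Then there is
$U\in\tau^+(X)$ such that every $V\in\tau^+(U)$ includes a discrete set $D$ with $|D|=\lambda$ and
$D^\circ\cap U=\emptyset$.
\end{theorem}

\begin{proof}
By theorem \ref{tm:elkin} there is $U_0\in\tau^+(X)$ with no $\lambda$-resolvable subspace.

\medskip\noindent{\bf Case 1.} $\lambda$ is regular.
\medskip

By lemma \ref{lm:regular} there is $U\in\tau^+(U_0)$ such that every $S\in[U]^\lambda$ has a subset $D$ of size
$\lambda$ with $D^\circ\cap U=\emptyset$. By (S), every $V\in\tau^+(U)$ includes a discrete set $S$ of size $\lambda$,
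and we are done.

\medskip\noindent{\bf Case 2.} $\lambda$ is singular.
\medskip

By corollary \ref{co:rich}(1) some $U\in\tau^+(U_0)$ contains no rich point. Fix a poor cover
$\seq{P_\alpha:\alpha<\mu}$ of $U$, and let $V\in\tau^+(U)$.

\begin{claim}\label{cl:left}
There are $\alpha_0<\mu$ and discrete sets $S_\alpha\in[V]^{\kappa_\alpha^+}$, for $\alpha_0\le\alpha<\mu$, such that
\begin{equation}\label{eq:left2}
S_\alpha\cap\overline{\bigcup\{S_\beta:\alpha_0\le\beta<\alpha\}}=\emptyset.
\end{equation}
\end{claim}

\begin{proof}[Proof of the claim]
If $W\in\tau^+(V)$ and $|N|<\lambda$, then $\Delta(W\setm N)=\lambda$, while $W\setm N$ is not $\lambda$-resolvable.
So (S), applied with $\kappa=\kappa_\alpha^+$, shows that
\begin{equation}\label{eq:disc}
\text{$W\setm N$ has a discrete subset of size $\kappa_\alpha^+$ for each $\alpha<\mu$.}
\end{equation}

A direct recursion might stop because the union of the sets chosen so far has become dense in $V$. We therefore run
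$\lambda$ such recursions side by side, on disjoint sets. We define sets $S^\xi_\alpha\subset V$ by recursion on
$\alpha<\mu$ and, for fixed $\alpha$, on $\xi<\lambda$. Put $H^\xi_\alpha=\bigcup_{\beta<\alpha}S^\xi_\beta$.
If $\xi\ge\kappa_\alpha$, or if $H^\xi_\alpha$ is dense in $V$, let $S^\xi_\alpha=\emptyset$. Otherwise let $S^\xi_\alpha$
be a discrete subset of $V\setm\overline{H^\xi_\alpha}$ of size $\kappa_\alpha^+$ that misses all the sets chosen before.
This is possible by \eqref{eq:disc}, because the union of those sets has size at most $\kappa_\alpha^+<\lambda$.

The sets $H^\xi=\bigcup_{\alpha<\mu}S^\xi_\alpha$, for $\xi<\lambda$, are pairwise disjoint. As $V$ is not
$\lambda$-resolvable, some $H^\xi$ is not dense in $V$. For this $\xi$ no $H^\xi_\alpha$ is dense in $V$.
So we may take any $\alpha_0$ with $\xi<\kappa_{\alpha_0}$ and let $S_\alpha=S^\xi_\alpha$.
\end{proof}

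Apply lemma \ref{lm:thin} in the space $U$ to get sets $B_\alpha\in[S_\alpha]^{\kappa_\alpha}$, for $\alpha\ge\alpha_0$,
satisfying \eqref{eq:tail}. Since $\kappa_\alpha$ is regular and larger than $\mu$, there is $\delta(\alpha)<\mu$ such that
$$C_\alpha=B_\alpha\cap P_{\delta(\alpha)}$$
has size $\kappa_\alpha$. Choose a cofinal $J\subset\mu\setm\alpha_0$ such that $\delta(\alpha)\le\alpha'$ whenever
$\alpha<\alpha'$ are in $J$. Then $D=\bigcup_{\alpha\in J}C_\alpha$ is a subset of $V$ of size $\lambda$.

To see that $D$ is discrete, let $\alpha\in J$ and $x\in C_\alpha$. By \eqref{eq:left2}, $x$ is not in the closure of the
union of the earlier pieces of $D$. It is isolated in $C_\alpha$. The later pieces have indices at least $\delta(\alpha)$,
and $x\in P_{\delta(\alpha)}$, so by \eqref{eq:tail} it is not in the closure of their union either.

Finally, every $x\in U$ lies in some $P_\eta$. By \eqref{eq:tail}, a neighbourhood of $x$ meets $D$ only inside
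$\bigcup\{C_\alpha:\alpha\in J\cap\eta\}$, a set of size at most $\kappa_\eta<\lambda$. Hence $D^\circ\cap U=\emptyset$.
\end{proof}

We can now remove the restriction on $\kappa$ from (S). This answers \cite[Problem 2.4]{JSSz1} affirmatively,
in its stronger form and for all spaces and cardinals.

\begin{corollary}\label{co:spread}
Every topological space $X$ with $\sprh(X)\le\Delta(X)$ is maximally resolvable.
\end{corollary}

\begin{proof}
Each non-empty open set includes a non-empty open $Y$ with $|Y|=\Delta(Y)\ge\Delta(X)>\omega$. This $Y$ has no discrete subspace of size
$|Y|$, so it is $|Y|$-resolvable by theorem \ref{tm:discrete}. Now apply theorem \ref{tm:elkin}.
\end{proof}

In a $\pi$-regular space the set $V$ in theorem \ref{tm:discrete} may be chosen with $\overline V\subset U$, and then
$D^\circ=\emptyset$. This gives our last result. For regular $\lambda$ it is a slight strengthening of Lipin's theorem.
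For singular $\lambda$ it complements that theorem, whose hypothesis concerns sets of size $\cf(\lambda)$.

\begin{corollary}\label{co:compact}
Let $X$ be a $\pi$-regular space with $|X|=\Delta(X)=\lambda>\omega$. If every discrete subset of $X$ of size $\lambda$ has
a complete accumulation point, then $X$ is maximally resolvable.
\end{corollary}

The Lindel\"of property provides complete accumulation points only for sets whose cardinality has uncountable
cofinality. So corollary \ref{co:compact} does not apply to all regular Lindel\"of spaces with $|X|=\Delta(X)=\aleph_\omega$,
and we have not been able to prove in ZFC that these are $\omega_1$-resolvable.

\begin{thebibliography}{99}

\bibitem{El} A. G. El'kin, \emph{Resolvable spaces which are not maximally resolvable},
Vestnik Moskov. Univ. Ser. I Mat. Meh. 24 (1969), no. 4, 66--70.

\bibitem{F} M. A. Filatova, \emph{Resolvability of Lindel\"of spaces},
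Fundam. Prikl. Mat. 11 (2005), no. 5, 225--231; English translation: J. Math. Sci. 146 (2007), 5603--5607.

\bibitem{I} A. Illanes, \emph{Finite and $\omega$-resolvability},
Proc. Amer. Math. Soc. 124 (1996), 1243--1246.

\bibitem{JSSz1} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{Resolvability of spaces having small spread or extent},
Topology Appl. 154 (2007), 144--154. Numbering follows arXiv:math/0609091.

\bibitem{JSSz2} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{Regular spaces of small extent are $\omega$-resolvable},
Fund. Math. 228 (2015), 27--46. Numbering follows arXiv:1311.1719.

\bibitem{JSSz3} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{On the resolvability of Lindel\"of-generated and
(countable extent)-generated spaces}, arXiv:1804.03019.

\bibitem{L} A. E. Lipin, \emph{Resolvability and complete accumulation points}, arXiv:2301.12748.

\bibitem{M} V. I. Malykhin, \emph{Borel resolvability of compact spaces and their subspaces},
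Math. Notes 64 (1998), 607--615.

\bibitem{P} O. Pavlov, \emph{On resolvability of topological spaces}, Topology Appl. 126 (2002), 37--47.

\end{thebibliography}

\end{document}
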